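\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newcommand{\proof}{\noindent\textbf{Proof. }}
\newcommand{\qed}{{\hfill$\blacksquare$}\medskip}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\GL}{\mathcal{G}_\LL}
\newcommand{\CNs}{(\CC^*)^N}
\newcommand{\PN}{\PP^{N-1}}
\newcommand{\ZN}{\ZZ^N}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\KP}{\KK_\sP}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\ve}{\mathbf{e}}
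\newcommand{\vu}{\mathbf{u}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tep}{\widetilde{\varepsilon}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title{Chow Forms, Chow Quotients and\\ Dimer Models in Higher Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stienstra wrote the Chow form of a toric variety of codimension two as the
determinant of the bi-adjacency matrix of a dimer model. We extend this formula
to arbitrary codimension. For every quasi-symmetric lattice, and hence for every
nondegenerate self-dual toric variety, we construct the required dimer model from
a periodic hyperplane arrangement. For every toric surface we construct one after
passing to a sublattice of finite index. We also prove that for general lattices
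the formula fails from codimension three on, even if one allows bounded powers of
the Chow form and sublattices of bounded index. For Veronese varieties we
determine exactly which powers occur.
\end{abstract}

\section{Introduction.}\label{section:introduction}

A lattice $\LL\subset\ZN$ of rank $c$, whose elements have coordinate sum $0$,
determines a group $\GL$ of diagonal matrices. For $\vu\in\CNs$ the closure
$X_\vu$ of the orbit $\GL[\vu]$ has codimension $c$ in $\PN$. The Chow forms of
these varieties are the points of the open part of the \emph{Chow quotient}
\cite{KSZ}, and they specialize to the principal $\cA$-determinant of
\cite{GKZ}. For $c=2$ they were computed by Dickenstein and Sturmfels \cite{DS}.
Stienstra \cite[Theorem 2]{S1} then showed that a quiver with superpotential
$\sP$ which is compatible with $\LL$ yields a formula
\begin{equation}\label{eq:main}
\textit{Chow form of }X_\vu\;=\;\det\KP(Y,\vu)\,.
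\end{equation}
Here $\KP$ is the bi-adjacency matrix of a bipartite graph. It is
$\GL$-equivariant, its entries are linear in the Pl\"ucker coordinates, and its
size is the degree of $X_\vu$. Gulotta's algorithm supplies such graphs
\cite{G,S2}. All of this takes place on a two-dimensional torus and is confined
to $c=2$.

The present paper studies (\ref{eq:main}) for arbitrary $c$. In Sections
\ref{section:graph} and \ref{section:chow} we define dimer models of any rank and
carry Stienstra's divisibility argument over to them (Theorem \ref{thm:chow}).
The main problem is then whether such models exist.

In Theorem \ref{thm:arrangement} we construct a dimer model for every
\emph{quasi-symmetric} lattice, of any rank. The term is from \cite{SV} and is
recalled in Definition \ref{def:qs}. The class contains the Lawrence lifting of
every lattice and, by \cite{BDR}, the lattice of every nondegenerate self-dual
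toric variety. The black and white nodes of the model are the chambers and the
vertices of a hyperplane arrangement on a $c$-dimensional torus. So
(\ref{eq:main}) holds for these lattices, with no power and no extraneous factor.
The same arrangement gives a determinant for every boundary point of the Chow
quotient (Corollary \ref{cor:boundary}), an Ulrich sheaf of rank one (Corollary
\ref{cor:ulrich}) and the principal $\cA$-determinant (Theorem \ref{thm:Adet}).

In Theorem \ref{thm:truncation} we give a second construction. It applies to all
toric surfaces, of any codimension, and more generally to polytopes obtained from
a simplex by truncating vertices. It produces a dimer model for a sublattice of
finite index in $\LL$, that is, for a finite union of translates of $X_\vu$.

One would like (\ref{eq:main}) to hold for every lattice. Theorem
\ref{thm:obstruction} shows that this is false as soon as $c\geq3$. For the
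$m$-uple embedding of $\PP^n$, and for projections of it down to codimension
$\binom{n+1}{2}$, the $r$-th power of the Chow form is the determinant of an
equivariant matrix of linear forms if and only if
$$
m^{\binom n2}\ \textit{ divides }\ r\,.
$$
For $n=2$ this gives lattices of rank $3$ for which the least possible exponent
is any prescribed $m\geq 2$. The same bound holds for the index of a sublattice
with a dimer model, so the passage to a sublattice in Theorem
\ref{thm:truncation} cannot be avoided. We do not settle whether \emph{every}
lattice has a sublattice of finite index with a dimer model.

The general framework for linear determinantal formulas is that of Eisenbud and
Schreyer \cite{ES}: an Ulrich sheaf of rank $r$ gives one for the $r$-th power of
the Chow form. They asked whether such sheaves exist (not always, see \cite{A})
and what their least rank is. Corollary \ref{cor:ulrich} answers this for
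quasi-symmetric lattices. The existence half of Theorem
\ref{thm:obstruction}(ii) comes from the homogeneous bundles of \cite{ES}; the
new half is that torus equivariance alone forces their rank. Section
\ref{section:example} contains an example of rank $3$.

\section{The lattice $\LL$ and the orbit closures.}\label{section:lattice}

Let $\ve_1,\ldots,\ve_N$ be the standard basis of $\ZN$ and let
$h:\ZN\to\ZZ$ be the sum of the coordinates. By a \emph{lattice} we mean a
subgroup $\LL\subset\ker h$. We denote its rank by $c$ and put $n=N-c-1$. We
assume $c\geq1$, except at the start of the constructions in Section
\ref{section:sublattices}. The group $\ZN/\LL$ may have torsion. Write
$$
\va_i=\ve_i\bmod\LL\,,\qquad \va_I=\textstyle\sum_{i\in I}\va_i\,,\qquad
\GL=\mathrm{Hom}(\ZN/\LL,\CC^*)\subset\CNs\,.
$$
The variety $X_\vu=\overline{\GL[\vu]}\subset\PN$ has pure dimension $n$. Its
components are translates of one toric variety, and their number is the order of
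the torsion subgroup of $\ZN/\LL$.

Let $B$ be a $c\times N$-matrix whose rows are a basis of $\LL$. We denote its
columns by $\beta_1,\ldots,\beta_N\in\ZZ^c$, and by $\beta_I$ the submatrix with
columns in $I$. The images of the $\va_i$ in $(\ZN/\LL)\otimes\RR$ will be called
the \emph{points} of $\LL$. Their convex hull is an $n$-dimensional polytope
$\Delta$. Let $\vol_\LL$ be the normalized lattice volume on its affine span,
multiplied by the order of the torsion subgroup.

We use three standard facts \cite{BFS}, \cite[Ch.~6, Theorem 2.3]{GKZ}. For
$\sharp I=c$, the simplex spanned by the points with index outside $I$ has
$\vol_\LL$ equal to $|\det\beta_I|$. For generic $\gamma\in\RR^c$, the simplices
for which $\gamma$ lies in the cone spanned by $\beta_I$ triangulate $\Delta$.
The degree of a projective toric variety is the normalized volume of its
polytope. Thus the degree of $X_\vu$ is
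\begin{equation}\label{eq:degree}
d\;=\;\vol_\LL(\Delta)\;=\sum_{\sharp I=c,\ \gamma\in\mathrm{cone}(\beta_I)}
|\det\beta_I|\,.
\end{equation}

\begin{definition}\label{def:qs}
$\LL$ is \emph{quasi-symmetric} if $\sum_{\beta_i\in\ell}\beta_i=0$ for every
line $\ell$ through the origin of $\RR^c$.
\end{definition}

For instance, the Lawrence lifting $\{(l,-l)\,|\,l\in L\}$ of any subgroup
$L\subset\ZZ^k$ is quasi-symmetric.

\section{The graph $\sP$ and its compatibility with $\LL$.}\label{section:graph}

Let $\sP$ be a finite bipartite graph; multiple edges are allowed. An edge $e$
joins a black node $\vb(e)$ to a white node $\vw(e)$. It carries a \emph{label}
$$
\omega(e)=\pm\,\ve_{i_1}\wedge\ldots\wedge\ve_{i_c}\neq0
\quad\textrm{in }\textstyle\bigwedge^c\ZN\,,
$$
and we put $I(e)=\{i_1,\ldots,i_c\}$.

\begin{condition}\label{cond:cycle}
For every white node $\vw$ the sum of the labels of the edges at $\vw$ lies in
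$\bigwedge^c(\ker h)$.
\end{condition}

\begin{condition}\label{cond:grading}
There are elements $\ep_\vb,\ep_\vw\in\ZN/\LL$, one for each node, such that
$\va_{I(e)}=\ep_{\vw(e)}-\ep_{\vb(e)}$ for every edge $e$.
\end{condition}

For a $c\times N$-matrix $Y$ with columns $y_1,\ldots,y_N$ and a label $\omega$
as above, let $Y_\omega=\pm\det(y_{i_1},\ldots,y_{i_c})$, with the sign of
$\omega$. These Pl\"ucker coordinates generate the homogeneous coordinate ring
$\cR_{c,N}$ of the Grassmannian $\GG(c,N)$, which is a unique factorization
domain.

\begin{definition}
The \emph{bi-adjacency matrix} $\KP(Y,\vu)$ has a row for every black node, a
column for every white node, and entries
$$
\KP(Y,\vu)_{\vb,\vw}\;=\sum_{e:\ \vb(e)=\vb,\ \vw(e)=\vw}
Y_{\omega(e)}\prod_{i\in I(e)}u_i^{-1}\,.
$$
\end{definition}

Note that $\KP(Y,\vu)=\KP(Y\diag(\vu)^{-1},\one)$, where $\one=(1,\ldots,1)$.
So if $\det\KP(Y,\vu)$ is non-zero in $\cR_{c,N}$ for one $\vu\in\CNs$, then it
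is non-zero for all. We then write $\det\KP\neq0$. Condition \ref{cond:grading}
gives, for $\xi\in\GL$,
\begin{equation}\label{eq:equivariance}
\KP(Y,\xi\vu)=\diag(\xi(\ep_\vb))\;\KP(Y,\vu)\;\diag(\xi(\ep_\vw))^{-1}.
\end{equation}

\begin{definition}\label{def:dimer}
$\sP$ is a \emph{dimer model for $\LL$} if it satisfies Conditions
\ref{cond:cycle} and \ref{cond:grading}, has $d$ nodes of each colour, and
$\det\KP\neq0$.
\end{definition}

For $c=2$, take as nodes the $2$-cells of a quiver with superpotential, and label
an arrow from $s$ to $t$ by $\ve_s\wedge\ve_t$. The two conditions of \cite{S1}
then imply our two conditions and the count of the nodes. Up to the factor
$u_1\cdots u_N$, our $\KP$ is the complementary bi-adjacency matrix of
\cite{S1}. The non-vanishing of the determinant is used tacitly there. We shall
prove it for every graph that we construct.

\section{Linear subspaces and Chow forms.}\label{section:chow}

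For $Y$ of rank $c$ let $\Lambda_Y\subset\CC^N$ be its row space. Let
$Z\subset\PN$ be irreducible of codimension $c$. The subspaces for which
$\PP(\Lambda_Y)$ meets $Z$ form an irreducible hypersurface in $\GG(c,N)$, and
this hypersurface determines $Z$. Its equation in $\cR_{c,N}$ has degree $\deg Z$
and is the \emph{Chow form} of $Z$; see \cite[Ch.~3, \S2]{GKZ}. For a reducible
variety one takes the product over the components. Chow forms are defined up to a
non-zero constant.

\begin{proposition}\label{prop:incidence}
Assume Condition \ref{cond:cycle}. If $\vx\in\CNs$ lies in $\Lambda_Y$, then
every column of $\KP(Y,\vx)$ has sum $0$.
\end{proposition}

\proof
Define $\phi:\CC^N\to\CC^c$ by $\phi(\ve_i)=y_i/x_i$. The sum of column $\vw$ is
the value of $\bigwedge^c\phi$ on the sum of the labels at $\vw$. Write $\vx=sY$
with a non-zero row vector $s$. Then $s\circ\phi=h$. So $\phi$ maps $\ker h$ into
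the $(c-1)$-dimensional space $\ker s$, and $\bigwedge^c\phi$ vanishes on
$\bigwedge^c(\ker h)$.
\qed

The proof of the next theorem follows that of \cite[Theorem 2]{S1}.

\begin{theorem}\label{thm:chow}
Let $\sP$ be non-empty and satisfy Conditions \ref{cond:cycle} and
\ref{cond:grading}, with $\KP$ square and $\det\KP\neq0$. Then $\sP$ has at least
$d$ nodes of each colour. If $\sP$ is a dimer model for $\LL$, then
$\det\KP(Y,\vu)$ is a Chow form of $X_\vu$ for every $\vu\in\CNs$.
\end{theorem}

\proof
By Proposition \ref{prop:incidence} and (\ref{eq:equivariance}), the determinant
vanishes whenever $\Lambda_Y$ meets $\GL\vu$. For a component $Z$ of $X_\vu$, the
pairs $(x,\Lambda)$ with $x\in Z\cap\PP(\Lambda)$ form an irreducible variety, in
which the pairs with $x\in\GL[\vu]$ are dense. So the Chow form of $Z$ divides
$\det\KP(Y,\vu)$. Different components give non-associated primes of
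$\cR_{c,N}$. Hence the Chow form of $X_\vu$, which has degree $d$, divides the
determinant. The degree of the determinant is the number of black nodes.
\qed

\section{Dimer models from hyperplane arrangements.}\label{section:arrangement}

In this section $\LL$ is quasi-symmetric. Periodic hyperplane arrangements were
used in \cite{BPS} to resolve unimodular Lawrence ideals. For planar dimer models
which come from line arrangements see \cite{F}.

On each line which contains a non-zero $\beta_i$ choose a primitive vector
$\alpha\in\ZZ^c$. Write the $\beta_i$ on this line as $m_i\alpha$ and take
$|m_i|$ copies of the index $i$. Since $\sum m_i=0$, we can pair the copies with
$m_i>0$ with the copies with $m_i<0$. Doing so for all lines gives a list of
triples $(\alpha_k,p_k,q_k)$, $k=1,\ldots,M$, with
\begin{equation}\label{eq:splitting}
\beta_i\;=\sum_{k:\,p_k=i}\alpha_k\;+\sum_{k:\,q_k=i}(-\alpha_k)\,,
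\end{equation}
in which every term is a positive multiple of $\beta_i$.

Choose real numbers $\theta_k$ such that the hyperplanes
$$
H_{k,j}=\{z\in\RR^c\:|\:\langle\alpha_k,z\rangle=\theta_k+j\}\,,\qquad
1\leq k\leq M,\ j\in\ZZ\,,
$$
form a \emph{simple} arrangement: the $\alpha_k$ of the hyperplanes through any
point are linearly independent. This holds, for example, if
$1,\theta_1,\ldots,\theta_M$ are linearly independent over $\QQ$. The closed
chambers are then simple polytopes, and every vertex lies in $2^c$ of them. The
group $\ZZ^c$ acts freely on the chambers and on the vertices.

\begin{definition}\label{def:arrangement}
The graph $\sP$ of the arrangement has as black nodes the $\ZZ^c$-orbits of
chambers, as white nodes the orbits of vertices, and as edges the orbits of pairs
$(C,z)$ with $z$ a vertex of the chamber $C$. If the hyperplanes through $z$ have
indices $k_1,\ldots,k_c$, the label is
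$$
\omega(C,z)=\mathrm{sign}\det(\alpha_{k_1},\ldots,\alpha_{k_c})\cdot
f_{k_1}\wedge\ldots\wedge f_{k_c}\,,
$$
where $f_k=\ve_{p_k}$ if $\alpha_k$ is an outer normal of $C$ at $z$, and
$f_k=-\ve_{q_k}$ if it is an inner normal.
\end{definition}

The labels are non-zero, because their $c$ indices belong to different lines.

\begin{theorem}\label{thm:arrangement}
Let $\LL$ be a quasi-symmetric lattice of any rank. Then $\sP$ is a dimer model
for $\LL$. Hence $\det\KP(Y,\vu)$ is a Chow form of $X_\vu$ for every
$\vu\in\CNs$.
\end{theorem}

\proof
\emph{Condition \ref{cond:cycle}.} The $2^c$ labels at a vertex add up to
$$
\pm(\ve_{p_{k_1}}-\ve_{q_{k_1}})\wedge\ldots\wedge(\ve_{p_{k_c}}-\ve_{q_{k_c}})
\;\in\;\textstyle\bigwedge^c(\ker h)\,.
$$

\emph{Condition \ref{cond:grading}.} Let $j_k(C)$ be the value of
$\lfloor\langle\alpha_k,\cdot\rangle-\theta_k\rfloor$ on the interior of $C$, and
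put
$$
\tep(C)=\sum_kj_k(C)\,(\ve_{p_k}-\ve_{q_k})\in\ZN\,.
$$
If $C$ and $C'$ share a wall in $H_{k,j}$ and $\alpha_k$ points from $C$ to $C'$,
then
\begin{equation}\label{eq:wall}
\tep(C)+\ve_{p_k}=\tep(C')+\ve_{q_k}\,.
\end{equation}
So the vector $\tep(z)=\tep(C)+\sum_{i\in I(C,z)}\ve_i$ is the same for all
chambers $C$ at the vertex $z$. By (\ref{eq:splitting}), translation by
$s\in\ZZ^c$ adds to $\tep$ the vector $(\langle\beta_i,s\rangle)_i$, which lies
in $\LL$. Thus $\ep=\tep\bmod\LL$ is defined on the nodes and satisfies Condition
\ref{cond:grading}.

\emph{The number of nodes.} Fix a generic $\gamma\in\RR^c$. Each chamber has one
vertex at which $\langle\gamma,\cdot\rangle$ is maximal. Each vertex is this
maximum for exactly one of its chambers, namely the one whose outer normals span
a cone containing $\gamma$. These pairs form a perfect matching $\mu_\gamma$ of
$\sP$. So there are as many black as white nodes.

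A set $J$ of $c$ indices $k$ contributes $|\det\alpha_J|$ orbits of vertices. Now
expand each determinant in (\ref{eq:degree}) by means of (\ref{eq:splitting}).
There is no cancellation. One gets a term $|\det\alpha_J|$ for every $J$ and
every choice of signs such that the $\pm\alpha_k$, $k\in J$, span a cone
containing $\gamma$. If $\det\alpha_J\neq0$ there is exactly one such choice.
Hence $d=\sum_J|\det\alpha_J|$, which is the number of white nodes.

\emph{The determinant.} Choose $\lambda\in\RR^N$ with
$\sum_i\lambda_i\beta_i=\gamma$, and give an edge $e$ the weight
$\sum_{i\in I(e)}\lambda_i$. Fix representatives $C_1,\ldots,C_d$ of the black
nodes. A perfect matching is a choice of a vertex $z_l$ of each $C_l$ such that
$z_1,\ldots,z_d$ represent all white nodes. Its weight is
$\sum_l\langle\lambda,\tep(z_l)-\tep(C_l)\rangle$. The function
$z\mapsto\langle\lambda,\tep(z)\rangle-\langle\gamma,z\rangle$ is
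$\ZZ^c$-periodic. Therefore
\begin{equation}\label{eq:weight}
\textit{weight of the matching}\;=\;\kappa+\sum_{l=1}^d\langle\gamma,z_l\rangle\,,
\end{equation}
with $\kappa$ independent of the matching. So $\mu_\gamma$ is strictly heavier
than every other perfect matching. The weight of a matching is determined by its
monomial in $\vu$. Hence the monomial of $\mu_\gamma$ occurs in $\det\KP(Y,\vu)$
with the non-zero coefficient $\pm\prod_{e\in\mu_\gamma}Y_{\omega(e)}$.
\qed

The $\mu_\gamma$ are the analogues of the extremal matchings of planar dimer
models \cite{G}. The Chow quotient is the closure of the set of Chow forms of the
$X_\vu$ in the projective space of forms of degree $d$. For an arbitrary
$\gamma\in\RR^c$ let $\sP_\gamma$ be the subgraph of $\sP$ with all nodes and
with those edges $(C,z)$ for which $z$ maximizes $\langle\gamma,\cdot\rangle$ on
$C$.

\begin{corollary}\label{cor:boundary}
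The points of the Chow quotient, including its boundary, are exactly the forms
$\det\KK_{\sP_\gamma}(Y,\vu)\bmod\CC^*$ with $\gamma\in\QQ^c$ and $\vu\in\CNs$.
\end{corollary}

\proof
The Chow quotient is the closure of an orbit of $\CNs$ in a projective space. So
its points are the limits, for $s\to\infty$, of the classes of
$\det\KP(Y,(s^{-\lambda_i}u_i)_i)$ with $\lambda\in\ZN$ and $\vu\in\CNs$. Put
$\gamma=\sum_i\lambda_i\beta_i$; every rational ray arises in this way. Formula
(\ref{eq:weight}) does not require $\gamma$ to be generic. It bounds the exponent
of $s$ by $\kappa+\sum_l\max_{C_l}\langle\gamma,\cdot\rangle$, and shows that the
coefficient of this power of $s$ is $\det\KK_{\sP_\gamma}(Y,\vu)$. For generic
$\gamma'$ near $\gamma$ the graph $\sP_\gamma$ contains $\mu_{\gamma'}$, whose
monomial cannot cancel. So this coefficient is non-zero.
\qed

A graded module is an \emph{Ulrich module} if it is free, with basis in degree
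$0$, over the polynomial ring in a linear system of parameters.

\begin{corollary}\label{cor:ulrich}
The characters $\vx^{\ep_\vb}$ generate, inside the coordinate ring
$\CC[\ZN/\LL]$ of $\GL$, an Ulrich module $U$ over $\CC[x_1,\ldots,x_N]$. Thus
$X_\one$ carries an Ulrich sheaf of rank one.
\end{corollary}

\proof
The generators have degree $0$. Let $\ell=(\ell_0,\ldots,\ell_n)$ be general
linear forms. For general $s\in\CC^{n+1}$ the fibre of $\ell:\GL\to\CC^{n+1}$
over $s$ consists of $d$ points. Take a general pencil of hyperplanes in
$\ell^{-1}(\CC s)$. Along it $\KP(Y,\one)=K_0+\tau K_1$, with $K_1$ invertible by
Theorem \ref{thm:arrangement}, and the $d$ points lie on $d$ different members.
By Proposition \ref{prop:incidence} and (\ref{eq:equivariance}), the rows
$(\vx^{\ep_\vb})_\vb$ at these points are left eigenvectors of $K_0K_1^{-1}$ with
different eigenvalues. So they are linearly independent. It follows that the
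$\vx^{\ep_\vb}$ are a basis of a free $\CC[\ell]$-submodule $U'\subset U$, and
$\dim U'_1=(n+1)d$.

There are $cd$ orbits of walls, because a generic linear function has one maximum
on each wall and each vertex is the maximum of $c$ walls. By (\ref{eq:wall}),
each orbit identifies two of the $Nd$ products $x_i\vx^{\ep_\vb}$ which span
$U_1$. No pair $(i,\vb)$ is involved twice, since a chamber has at most one wall
with outer normal $\beta_i$. Hence $\dim U_1\leq(N-c)d=(n+1)d$. So $U_1=U'_1$,
which implies $U=U'$. The rank is one because inverting all $x_i$ turns $U$ into
$\CC[\ZN/\LL]$.
\qed

\section{The principal $\cA$-determinant in higher rank.}\label{section:Adet}

We can now extend \cite[Theorem 3]{S1}. For the zero locus of the principal
$\cA$-determinant in the quasi-symmetric case see \cite{Kt}.

\begin{theorem}\label{thm:Adet}
Let $\LL$ be quasi-symmetric, with $\ZN/\LL$ torsion free and
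$\va_1,\ldots,\va_N$ distinct. Let $\cA=\{\va_1,\ldots,\va_N\}$ and let $\sP$ be
as in Definition \ref{def:arrangement}. Then for $f=\sum_iu_it^{\va_i}$
$$
E_\cA(f)=\pm\det\Bigl(\sum_{e:\ \vb(e)=\vb,\ \vw(e)=\vw}
|\det\beta_{I(e)}|\prod_{i\notin I(e)}u_i\Bigr)_{\vb,\vw}\,.
$$
\end{theorem}

\proof
The Pl\"ucker coordinates $Y_I$ of the kernel of a generic
$(n+1)\times N$-matrix $W$ are the signed minors of $W$ on the columns outside
$I$. Substitute these minors in $\det\KP(Y,\one)$. By Theorem
\ref{thm:arrangement} and \cite[Ch.~8, \S2]{GKZ}, the result is an integer
multiple of the $\cA$-resultant $R_\cA(W)$. The multiple is $\pm1$: the matching
$\mu_\gamma$ contributes a multihomogeneous component which is a product of
minors, and such a product is a primitive polynomial.

By definition \cite[Ch.~10, (1.1)]{GKZ}, $E_\cA(f)$ is the value of $R_\cA$ at
the matrix with columns $u_i\va_i$. The sequence
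$0\to\LL\to\ZN\to\ZZ^{n+1}\to0$ is exact. So the signed minors of this matrix are
$\det\beta_I\prod_{i\notin I}u_i$, up to one common sign. Finally, the signs in
Definition \ref{def:arrangement} make $B_{\omega(e)}$ positive.
\qed

\section{Sublattices of finite index.}\label{section:sublattices}

A sublattice of index $k$ in $\LL$ has the same points and the same polytope. Its
orbit closures are unions of $k$ orbit closures of $\GL$. In this section we also
allow $\LL=0$. Then $\Delta$ is a simplex and $d=1$, and a single edge with label
$1\in\bigwedge^0\ZN$ is a dimer model.

The first step is a graph version of the cyclic matrix factorization of a
binomial; compare \cite{HUB}.

\begin{proposition}\label{prop:word}
Let $\sP$ be a dimer model for $\LL$, let $(i_1,\ldots,i_m)$ be a word in
$1,\ldots,N$, and let $y$ be a new index. Put
$\LL^+=\LL\oplus\ZZ\,(m\ve_y-\sum_k\ve_{i_k})$. Let $\sP^+$ have nodes $(\vb,k)$
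and $(\vw,k)$ with $k\in\ZZ/m\ZZ$. For every edge of $\sP$ from $\vb$ to $\vw$,
with label $\omega$, and for every $k$, let it have edges
$$
\begin{array}{ll}
\textit{from }(\vb,k-1)\textit{ to }(\vw,k)&\textit{with label }\ \omega\wedge\ve_y\,,\\
\textit{from }(\vb,k)\textit{ to }(\vw,k)&\textit{with label }-\omega\wedge\ve_{i_k}\,,
\textit{ unless this is }0\,.
\end{array}
$$
Then $\sP^+$ is a dimer model for $\LL^+$, and $\vol_{\LL^+}=m\,\vol_\LL$.
\end{proposition}

\proof
The new point is the average of the points $i_1,\ldots,i_m$, so $\Delta$ is
unchanged. The minor on the columns $I\cup\{y\}$ is $\pm m\det\beta_I$. This
gives the volume and the number of nodes. The sum of the labels at $(\vw,k)$ is
that at $\vw$ multiplied by $\ve_y-\ve_{i_k}$, which gives Condition
\ref{cond:cycle}. The element $\delta_k=\sum_{j\leq k}(\va_y-\va_{i_j})$
satisfies $\delta_m=\delta_0$, and
$$
\ep_{(\vb,k)}=\ep_\vb+\delta_k\,,\qquad\ep_{(\vw,k)}=\ep_\vw+\delta_k+\va_{i_k}
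$$
verify Condition \ref{cond:grading}. At a subspace $\Lambda_Y\oplus\CC\ve_y$ the
determinant of $\KK_{\sP^+}(\,\cdot\,,\one)$ is $\pm\det\KP(Y,\one)^m$. So it is
non-zero.
\qed

We say that $(\vb,k)$ and $(\vw,k)$ \emph{lie over} $\vb$ and $\vw$, and that
they have the \emph{letter} $i_k$. To \emph{truncate} a vertex of a simple
polytope is to replace it by one interior point on each of the edges which
contain it. On the graph this corresponds to deleting nodes. The procedure is
related to the way Ulrich bundles behave under projection from a point of the
variety \cite{Km}.

\begin{theorem}\label{thm:truncation}
Let $\ZN/\LL$ be torsion free. Assume that $n\leq2$, or more generally that
$\Delta$ arises from a simplex or a parallelogram by finitely many truncations.
Then some sublattice of finite index in $\LL$ has a dimer model.
\end{theorem}

\proof
In a polygon other than a triangle or a parallelogram, some two consecutive
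exterior angles have sum less than $\pi$. The polygon is then a truncation of one
with fewer sides. So the first hypothesis is a special case of the second.

Every point of $\LL$ is a rational convex combination of vertices. By Proposition
\ref{prop:word} we may therefore assume that the points are exactly the vertices
of $\Delta$, and also that $n\geq2$. All intermediate polytopes are rational,
since their facet hyperplanes are among those of $\Delta$.

Say that a node \emph{avoids} the index $q$ if $q\notin I(e)$ for all edges $e$
at that node. We need the following fact about a dimer model for a lattice with
distinct points.
\begin{itemize}
\item[$(*)$] Let $q$ be a vertex of the polytope which lies on exactly $n$ edges.
Let $\sigma$ be a simplex spanned by $q$ and one further point on each of these
edges, and suppose that $\sigma$ contains no other points. Then the coefficient
of $u_q^{-(d-\vol\,\sigma)}$ in the determinant is non-zero. In particular, at
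most $\vol\,\sigma$ nodes of each colour avoid $q$.
\end{itemize}
Indeed, placing $q$ last gives a regular triangulation in which $\sigma$ is the
only simplex at $q$. By \cite[Ch.~8, Theorem 3.3]{GKZ}, applied to each component
of $X_\one$, every regular triangulation gives an extreme term
$\prod_\rho Y_{I(\rho)}^{\vol\,\rho}$ of the Chow form. Here $\rho$ runs over the
simplices and $I(\rho)$ is the complement of the vertex set of $\rho$. Now $(*)$
follows from Theorem \ref{thm:chow}.

For a vertex $q$ of a simple polytope let $\sigma_q$ be the simplex spanned by
$q$ and its neighbours. We prove, by induction on the number of truncations, that
some lattice $\LL$ of finite index in the lattice of relations between the
vertices has a dimer model $\sP$ with sets of nodes $F_q$ such that
\begin{itemize}
\item[(a)] $F_q$ has $\vol_\LL(\sigma_q)$ nodes of each colour, and they all
avoid $q$;
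\item[(b)] $F_q\cap F_{q'}=\emptyset$ if $q$ and $q'$ are different and not
adjacent.
\end{itemize}
For a simplex, let every $F_q$ consist of both nodes. For a parallelogram, take
$\LL=\ZZ(1,-1,1,-1)$ and the matrix of labels
$\left(\begin{smallmatrix}\ve_1&-\ve_2\\-\ve_4&\ve_3\end{smallmatrix}\right)$.
Let $F_q$ consist of the row and the column which do not contain $\ve_q$.

\emph{Adding the new vertices.} Suppose that we truncate the vertex $o$, with
neighbours $p_1,\ldots,p_n$, and obtain $\Delta'$. The new vertex $y_j$ is the
average of a word with $r_j\geq1$ letters $p_j$ and $s_j\geq1$ letters $o$. Apply
Proposition \ref{prop:word} to these $n$ words, and call the result $\LL^+$,
$\sP^+$. Every node of $\sP^+$ has $n$ letters. Let $Z$ be the set of nodes over
$F_o$ with letters $(p_1,\ldots,p_n)$. These nodes avoid $o$. Their number in
each colour is
$$
\vol_\LL(\sigma_o)\,r_1\cdots r_n=\vol_{\LL^+}(\mathrm{conv}(o,y_1,\ldots,y_n))\,.
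$$

\emph{Deleting the old vertex.} Form a graph $\sQ$ from $\sP^+$ as follows.
Delete $Z$, keep only the edges with $o\in I(e)$, and replace each label
$\ve_o\wedge\omega$ by $\omega$. Then $\sQ$ has $\vol_{\LL^+}(\Delta')$ nodes of
each colour. The sums of labels at its white nodes are contractions of those of
$\sP^+$ with the coordinate function of $o$. So Condition \ref{cond:cycle} holds.

A perfect matching of $\sP^+$ in which $\vol_{\LL^+}(\Delta')$ edges involve $o$
consists of a perfect matching of $\sQ$ and one of $Z$. The corresponding
coefficient of $\det\KK_{\sP^+}$ is non-zero by $(*)$. It has as a factor
$\det\KK_\sQ$, evaluated at the numbers $Y_{\ve_o\wedge\omega}$, which are the
Pl\"ucker coordinates of $\Lambda_Y\cap\{x_o=0\}$. Hence $\det\KK_\sQ\neq0$.

Let $\LL'$ be the set of vectors in $\LL^+$ with $o$-coordinate $0$, and omit
that coordinate. The $o$-coordinates of the vectors of $\LL^+$ form a group
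$g\ZZ$, where $g$ divides $s_1$. Comparing minors gives
$\vol_{\LL^+}=g\,\vol_{\LL'}$. Assign to the nodes of $\sQ$ the $o$-coordinates
of $\ep_\vb$ and $\ep_\vw-\va_o$, which are well defined in $\ZZ/g\ZZ$. The two
ends of an edge get the same class. So $\sQ$ is a disjoint union of $g$ parts.

No part is empty. Indeed, let the position in the first word run through the
$s_1$ letters $o$, keeping the other data of a black node fixed. These nodes are
outside $Z$, and their classes are $s_1$ consecutive residues.

Since $\det\KK_\sQ\neq0$, every part has a square matrix with non-zero
determinant. After subtracting a constant from its $\ep_\vb$ and $\ep_\vw-\va_o$,
it satisfies Condition \ref{cond:grading} for $\LL'$. By Theorem \ref{thm:chow}
it has at least $\vol_{\LL'}(\Delta')$ nodes of each colour. The total is
$g\,\vol_{\LL'}(\Delta')$. So every part is a dimer model for $\LL'$.

\emph{The new sets $F'_q$.} Define sets of nodes of $\sP^+$ as follows.
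\begin{itemize}
\item For an old vertex $q\neq o,p_1,\ldots,p_n$, the set $F'_q$ consists of all
nodes over $F_q$.
\item $F'_{p_j}$ consists of the nodes over $F_{p_j}$ with $j$-th letter $o$.
\item $F'_{y_j}$ consists of the nodes over $F_o$ with $j$-th letter $o$ and with
$i$-th letter $p_i$ for all $i\neq j$.
\end{itemize}
These sets are disjoint from $Z$; in the first case this is (b). The nodes in the
first two sets avoid $q$ and $p_j$, respectively. An edge of $\sQ$ at a node of
$F'_{y_j}$ can have received its factor $\ve_o$ only from the $j$-th word, so it
does not involve $y_j$.

The simplex $\sigma_q$ is unchanged in the first case. The volume of
$\sigma_{p_j}$ is multiplied by $s_j/(r_j+s_j)$. The volume of $\sigma_{y_j}$ is
that of $\sigma_o$ multiplied by
$\frac{s_j}{r_j+s_j}\prod_{i\neq j}\frac{r_i}{r_i+s_i}$. So for every vertex $q$
of $\Delta'$ the set $F'_q$ has $\vol_{\LL^+}(\sigma_q)=g\,\vol_{\LL'}(\sigma_q)$
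nodes of each colour. By $(*)$, each part of $\sQ$ contains at most, and
therefore exactly, $\vol_{\LL'}(\sigma_q)$ of them. This proves (a) for each
part.

For $i\neq j$ the sets $F'_{y_j}$ and $F'_{p_i}$ differ in the $i$-th letter. For
all other non-adjacent pairs, (b) is inherited from $\sP$. This completes the
induction.
\qed

\section{Lattices without a dimer model.}\label{section:obstruction}

The obstruction applies to a class of matrices much wider than bi-adjacency
matrices.

\begin{definition}
An \emph{equivariant B\'ezout matrix of exponent $r\geq1$} for $\LL$ is a square
matrix $K(Y)$ of complex linear forms in the Pl\"ucker coordinates, with two
properties. Its determinant is the $r$-th power of a Chow form of $X_\one$. There
are $\ep_\vb,\ep_\vw\in\ZN/\LL$ such that $Y_I$ occurs in the $(\vb,\vw)$-entry
only if $\va_I=\ep_\vw-\ep_\vb$.
\end{definition}

Such a matrix has size $rd$. A dimer model gives one of exponent $1$.

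\begin{proposition}\label{prop:trace}
Let $K$ be an equivariant B\'ezout matrix for $\LL$ and let $\xi\in\GL$. Let
$\Lambda\in\GG(c,N)$ be stable under $\xi$, with
$\PP(\Lambda)\cap X_\one=\emptyset$. Then
$$
\sum_\vw\xi(\ep_\vw)=\det(\xi|_\Lambda)\,\sum_\vb\xi(\ep_\vb)\,.
$$
\end{proposition}

\proof
Let $\Lambda=\Lambda_Y$. Computing $K(Y\diag(\xi))$ in two ways gives
$$
\diag(\xi(\ep_\vb))^{-1}\,K(Y)\,\diag(\xi(\ep_\vw))=\det(\xi|_\Lambda)\,K(Y)\,.
$$
The matrix $K(Y)$ is invertible. So $\diag(\xi(\ep_\vw))$ is conjugate to
$\det(\xi|_\Lambda)\,\diag(\xi(\ep_\vb))$. Now take traces.
\qed

Fix $n\geq1$ and $m\geq2$. Let $\cA$ be a set of $N$ monomials of degree $m$ in
$t_0,\ldots,t_n$ which contains
\begin{equation}\label{eq:minimal}
t_i^m\quad(0\leq i\leq n)\qquad\textrm{and}\qquad
t_i^{m-1}t_j\quad(0\leq i<j\leq n)\,.
\end{equation}
Let $\LL$ be the lattice of multiplicative relations in $\cA$. Then $\ZN/\LL$ is
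the group of Laurent monomials of degree divisible by $m$. The variety $X_\one$
is the image of the morphism $\PP^n\to\PN$ given by $\cA$, and $d=m^n$.

\begin{theorem}\label{thm:obstruction}
For this lattice $\LL$ the following hold.
\begin{itemize}
\item[\textup{(i)}] If a sublattice of index $k$ has an equivariant B\'ezout
matrix of exponent $r$, then $m^{\binom n2}$ divides $kr$.
\item[\textup{(ii)}] $\LL$ has an equivariant B\'ezout matrix of exponent $r$ if
and only if $m^{\binom n2}$ divides $r$.
\item[\textup{(iii)}] If $\cA$ consists of the monomials
\textup{(\ref{eq:minimal})} only, the least index of a sublattice with a dimer
model is $m^{\binom n2}$.
\end{itemize}
\end{theorem}

\proof
(i) Map the elements $\ep_\vb$ to $\ZN/\LL$, and let
$P\in\ZZ[t_0^{\pm1},\ldots,t_n^{\pm1}]$ be the sum of the resulting Laurent
monomials. Then $P(1,\ldots,1)=krm^n$, the size of the matrix.

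Fix $i<j$ and an $m$-th root of unity $\zeta\neq1$. Let $\tau\in(\CC^*)^{n+1}$
satisfy $\tau_j=\zeta\tau_i$. Evaluation at $\tau$ is an element $\xi$ of $\GL$,
hence of the group of the sublattice. Identify linear forms on $\CC^N$ with
linear combinations of the monomials in $\cA$. Let $\Lambda_1$ be the subspace
defined by $t_0^m,\ldots,t_n^m$, and let $\Lambda_2$ be the one defined by
$$
t_i^m+t_j^m\,,\qquad t_i^{m-1}t_j\,,\qquad t_l^m\quad(l\neq i,j)\,.
$$
Neither system has a zero in $\PP^n$, and this remains so when the monomials are
multiplied by non-zero constants. So $\PP(\Lambda_1)$ and $\PP(\Lambda_2)$ miss
every $X_\vu$, and hence they miss the orbit closures of the sublattice.

All these forms are eigenvectors for $\xi$. The product of the eigenvalues is
$\prod_l\tau_l^m$ for the first system and $\zeta\prod_l\tau_l^m$ for the second.
Thus both subspaces are stable, and
$\det(\xi|_{\Lambda_1})\neq\det(\xi|_{\Lambda_2})$. Proposition \ref{prop:trace}
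forces $P(\tau)=0$.

So $P$ is divisible by each of the pairwise non-associated primes
$t_j-\zeta t_i$, and hence by their product
$$
\prod_{i<j}\frac{t_j^m-t_i^m}{t_j-t_i}\,.
$$
This product is a primitive integral polynomial. By Gauss's lemma the quotient
has integer coefficients. Setting all $t_l=1$ shows that $m^{\binom{n+1}2}$
divides $krm^n$.

(ii) Necessity is (i). For sufficiency it is enough, by taking direct sums, to
treat $r=m^{\binom n2}$. Let $Q$ be the tautological quotient bundle on $\PP^n$.
Its Schur power for the partition $(m-1)(n-1,\ldots,1,0)$ has rank $r$. By
\cite[\S5]{ES}, a twist of it is an Ulrich sheaf for the $m$-uple embedding. By
\cite[\S\S1--2]{ES}, its canonical Chow complex is a single matrix, linear in the
Pl\"ucker coordinates of $n+1$ forms of degree $m$, whose determinant is the
$r$-th power of their resultant. The bundle is homogeneous, so this matrix is
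equivariant for the diagonal torus of $GL_{n+1}$.

Choose bases of weight vectors, and restrict to forms in the span of $\cA$. The
restricted resultant vanishes exactly on the subspaces which meet $X_\one$, and
it has degree $m^n=d$. So it is a Chow form of $X_\one$. The minor of the forms
on the columns outside $I$ is $\pm Y_I$, and it has weight
$\sum_i\va_i-\va_I$. So the weights of the basis vectors, suitably shifted,
provide the $\ep_\vb$ and $\ep_\vw$.

(iii) The lower bound is (i). For the upper bound, start from the simplex with
vertices $t_i^m$. For each $i<j$ apply Proposition \ref{prop:word} to a word with
$m-1$ letters $t_i^m$ and one letter $t_j^m$. This gives a dimer model for a
sublattice of degree $m^{\binom{n+1}2}$. Its index is
$m^{\binom{n+1}2}/m^n=m^{\binom n2}$.
\qed

For $n=2$ the six monomials (\ref{eq:minimal}) give a lattice of rank $3$, and
each further monomial raises the rank by one. Therefore:

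\begin{corollary}
For every $c\geq3$ and every $R$ there is a lattice of rank $c$ none of whose
sublattices of index at most $R$ has an equivariant B\'ezout matrix of exponent
at most $R$.
\end{corollary}

The argument in (ii) applies to any torus equivariant Ulrich bundle for the
$m$-uple embedding of $\PP^n$. So the rank of such a bundle is a multiple of
$m^{\binom n2}$. For $n=2$ these bundles are studied in \cite{HH}. Equivariance
is essential here: without it, every Veronese surface has Ulrich bundles of rank
$2$ \cite{ES}.

\section{An example of rank three.}\label{section:example}

The Del Pezzo example of \cite{S1} is quasi-symmetric, with three families of
lines. Modulo $\ZZ^2$ their arrangement has three vertices, one hexagon and two
triangles. Definition \ref{def:arrangement} returns the $3\times3$-matrix found
there.

For an example with $c=3$, let $\alpha_1,\alpha_2,\alpha_3$ be the standard basis
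of $\ZZ^3$ and let $\alpha_4=(1,1,1)$. Put $\beta_k=\alpha_k$ and
$\beta_{k+4}=-\alpha_k$ for $k=1,\ldots,4$. Then $X_\one\subset\PP^7$ is defined
by the $2\times2$-minors of
$\left(\begin{smallmatrix}x_1&x_2&x_3&x_8\\x_5&x_6&x_7&x_4\end{smallmatrix}\right)$.

Take $\theta=(0,0,0,\frac12)$. The black nodes are the four pieces into which the
planes $z_1+z_2+z_3=\frac12,\frac32,\frac52$ cut the unit cube. The white nodes
are the class of the corners and the three classes of midpoints of edges. With
$[ijk]=\det(y_i,y_j,y_k)/(u_iu_ju_k)$, the matrix $\KP(Y,\vu)$ is
{\scriptsize\setlength{\arraycolsep}{3pt}
$$
\left(\begin{array}{cccc}
-[567]&[564]&[674]&[754]\\
{}[167]{+}[527]{+}[563]&-[164]{-}[524]{-}[568]&-[274]{-}[634]{-}[678]&-[354]{-}[714]{-}[758]\\
-[127]{-}[163]{-}[523]&[124]{+}[168]{+}[528]&[234]{+}[278]{+}[638]&[314]{+}[358]{+}[718]\\
{}[123]&-[128]&-[238]&-[318]
\end{array}\right).
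$$}%
This can be checked directly. For $\vu=\one$ the columns are, up to sign, the
coefficient vectors of the four maximal minors of
$$
(Ty_1-y_5,\ Ty_2-y_6,\ Ty_3-y_7,\ y_4-Ty_8)\,,
$$
which are cubics in $T$. They have a common zero $T\in\PP^1$ exactly when
$\PP(\Lambda_Y)$ meets $X_\one$. So in this case Theorem \ref{thm:arrangement}
recovers the classical determinant for the Chow form of $\PP^1\times\PP^3$.

\end{document}
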